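\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}

\title[A short proof of factorization]{A short proof of factorization in\\ Haar system Hardy spaces}
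\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Haar system Hardy space in which the Rademacher sequence is weakly null. Lechner and Speckhofer proved that, for every operator $T$ on $Y$, the identity factors through $T$ or $I_Y-T$, and that it factors through $T$ if the diagonal of $T$ is $\delta$-large. They obtained the same conclusions for $\ell^p$-sums. We give a short, self-contained proof of these theorems. The diagonal of $T$ is recorded in a single function, obtained as a weak limit, and one gliding hump construction then reduces $T$ to a scalar. The argument lowers the factorization constants from $4$ and $4/\delta$ to the optimal values $2$ and $1/\delta$, and it applies to $\ell^\infty(Y)$ without a curvature assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A Banach space $E$ is \emph{primary} if in every decomposition $E=F\oplus G$ one of the summands is isomorphic to $E$. Since the work of A.~Pe{\l}czy\'nski~\cite{Pel}, a standard way to prove primariness has been to factor the identity through one of the two projections and then to apply his decomposition method.

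For $L^p$, P.~Enflo and B.~Maurey~\cite{Mau} achieved this by comparing an operator with multiplication by a function. D.~Alspach, P.~Enflo and E.~Odell~\cite{AEO} instead made the operator almost diagonal on a block basis of the Haar system, and P.~F.~X.~M\"uller carried their method over to dyadic $H^1$ (see~\cite{MuBook}). Factorization through operators with large diagonal began with A.~D.~Andrew~\cite{And}. It was developed systematically by R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht~\cite{LMMS1,LMMS2,LMMS3}, and Kh.~V.~Navoyan~\cite{Nav} treated rearrangement-invariant spaces in which the Haar system is unconditional.

R.~Lechner and Th.~Speckhofer~\cite{LS} proved both kinds of factorization for Haar system Hardy spaces and their direct sums, without unconditionality. Their proof has three stages. An operator is reduced to a Haar multiplier by means of the infinite game of~\cite{LMMS1}. A large diagonal is given constant sign by means of the strategically supporting systems of~\cite{KL}. Finally, the multiplier is stabilized by a random construction. The first two stages need a theory of Haar systems with gaps, and the direct sums need transfer theorems from~\cite{LMMS1,LMMS2}.

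We know of no other proof in this generality. Diagonalization followed by stabilization is also the scheme of the later work on finite-dimensional spaces~\cite{Sp} and on independent sums~\cite{KS}. The recent paper~\cite{KMS} proves a related statement directly in the unconditional case and appeals to~\cite{LS} otherwise (see \cite[Remark~8.15]{KMS}).

Our proof runs as follows. We write the diagonal entries of $T$ on the intervals of finer and finer partitions of $[0,1)$, and take a weak limit $g$ of the resulting step functions. Every finite union $\Gamma$ of dyadic intervals then supports rapidly oscillating blocks $b$ of Haar functions with
\[
  |b|=\chi_\Gamma\qquad\text{and}\qquad \langle b,Tb\rangle\approx\int_\Gamma g .
\]
Since $b$ oscillates rapidly, $\int bg\approx 0$. Hence $g$ has almost the same mean on $\{b=1\}$ and on $\{b=-1\}$ as on $\Gamma$. We repeat the choice on these two sets, and so on. The blocks form a copy of the Haar system on which $T$ is almost diagonal, and the diagonal is stable automatically. Thus $T$ is reduced to the scalar $\int g$ in one pass.

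If the diagonal is large but changes sign, we first compose $T$ with multiplication by a $\pm1$-valued step function. No part of $[0,1)$ is discarded, so Haar systems with gaps never occur. Direct sums are covered by the same recursion, with one further lemma for $p=\infty$.

Several ingredients are borrowed, although all are proved below. The function $g$ plays the role of the Enflo--Maurey multiplier. For Haar multipliers, the numbers $\int_\Gamma g$ appear as limits in the proof of \cite[Proposition~8.4]{LS}; we exploit that they have a density. The second moment estimate in Lemma~\ref{lem:density} is of the kind used in~\cite{Le,Sp}, and the limit superior in Lemma~\ref{lem:sign} goes back to J.~L.~B.~Gamlen and R.~J.~Gaudet~\cite{GG}. Other sources are named where they are used. Beyond textbook facts, we quote only Pe{\l}czy\'nski's decomposition theorem, and only to deduce primariness.

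We close the introduction with the terminology for factorization. All spaces are real, operators are bounded and linear, and $\cB(E)$ is the algebra of operators on $E$.

\begin{dfn}
The identity $I_E$ \emph{factors through $T\in\cB(E)$ with constant $C^+$} if for each $C'>C$ there are $A,B\in\cB(E)$ with $ATB=I_E$ and $\|A\|\|B\|\le C'$. We write $\cM_E$ for the set of those $T$ for which $ATB=I_E$ has no solution $A,B\in\cB(E)$.
\end{dfn}

\section{Notation and basic definitions}\label{sec:notation}

Let $\cD$ be the set of half-open dyadic subintervals of $[0,1)$, and let $\cD_n$ consist of those of length $2^{-n}$. The left and right halves of $I\in\cD$ are $I^+$ and $I^-$. The Haar functions $h_I=\chi_{I^+}-\chi_{I^-}$ are ordered level by level, from left to right, and $r_n=\sum_{I\in\cD_n}h_I$ are the Rademacher functions. We put
\[
  H=\operatorname{span}\{\chi_I:I\in\cD\},\qquad
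  H_0=\operatorname{span}\{h_I:I\in\cD\},\qquad
  \langle f,g\rangle=\int_0^1fg .
\]
A \emph{dyadic set} is a nonempty finite union of dyadic intervals. The conditional expectation with respect to $\cD_n$ is denoted by $\EE_n$.

A \emph{signed block} is a function $b=\sum_{K\in\cB}\varepsilon_Kh_K$, where $\varepsilon_K=\pm1$ and $\cB\subset\cD$ is a finite nonempty family of pairwise disjoint intervals. Its \emph{support} is $\bigcup\cB$. The \emph{mesh} of $b$, or of $\cB$, is $\max_{K\in\cB}|K|$.

\subsection{Haar system Hardy spaces}

The following are the spaces denoted by $X_0(\mathbf r)$ in~\cite{LS}.

\begin{dfn}\label{dfn:space}
Let $\|\cdot\|_X$ be a norm on $H$ such that $\|\chi_{[0,1)}\|_X=1$ and $\|f\|_X$ depends only on the distribution of $|f|$. Let $\theta=(\theta_I)_{I\in\cD}$ be symmetric random signs which are either all equal or independent. For $x=\sum_Ia_Ih_I\in H_0$, put
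\[
  x^\theta=\sum_I\theta_Ia_Ih_I,\qquad Nx=\ave_\theta|x^\theta|,\qquad \|x\|_Y=\|Nx\|_X .
\]
The completion $Y$ of $H_0$ in this norm is a \emph{Haar system Hardy space}.
\end{dfn}

Equal signs give $Nx=|x|$. For independent signs, $Nx$ is equivalent to the square function of~$x$. By Lemma~\ref{lem:norms} below, $\langle b,\cdot\rangle$ extends to a bounded functional on $Y$ for every signed block $b$. The \emph{diagonal entries} of $T\in\cB(Y)$ are
\[
  d_K=\frac{\langle h_K,Th_K\rangle}{|K|},\qquad K\in\cD,
\]
and the same lemma gives $|d_K|\le\|T\|$. The operator $T$ has \emph{$\delta$-large diagonal} if $|d_K|\ge\delta$ for all~$K$. It is a \emph{Haar multiplier} if $Th_K=d_Kh_K$ for all $K$.

\subsection{Direct sums}

Throughout, $Y$ and $Y_k$ are Haar system Hardy spaces. We consider $E=\ell^p((Y_k)_{k\in\KK})$ with $1\le p\le\infty$, where $\KK=\NN$ or, for a single space, $\KK=\{1\}$. The closed linear span of the summands is denoted by $E_0$. Thus $E_0=E$ unless $p=\infty$ and $\KK=\NN$. For a family $\mm=(m_k)$ of non-negative integers, we define the \emph{tail}
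\[
  E(\mm)=\{(x_k)\in E:\EE_{m_k}x_k=0\text{ for all }k\}.
\]
For $T\in\cB(E)$ and $y\in Y_k$, let $T_ky$ be the $k$th coordinate of $Ty$. We say that $T$ has $\delta$-large diagonal if every $T_k\in\cB(Y_k)$ does.

Following~\cite{LMMS2}, we call $(Y_k)_{k\in\NN}$ \emph{uniformly asymptotically curved} if
\[
  \lim_{n\to\infty}\sup_k\frac1n\Bigl\|\sum_{j=1}^nx_{k,j}\Bigr\|_{Y_k}=0
\]
whenever $\sup_{k,j}\|x_{k,j}\|_{Y_k}<\infty$ and each $(x_{k,j})_j$ is a block basis of the Haar system in $Y_k$.

\section{Main results}\label{sec:main}

The first two theorems contain Theorems~3.1 and~3.2 of~\cite{LS}.

\begin{thm}\label{thm:A}
Assume that $(r_n)$ is weakly null in $Y$. Let $E=Y$, or let $E=\ell^p(Y)$ with $1\le p\le\infty$. For every $T\in\cB(E)$, the identity factors through $T$ or through $I_E-T$ with constant $2^+$. Consequently, $\cM_E$ is the unique maximal ideal of $\cB(E)$, and $\ell^p(Y)$ is primary.
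\end{thm}

\begin{thm}\label{thm:B}
Assume that $(r_n)$ is weakly null in $Y$ and in every $Y_k$, and consider the following cases:
\begin{enumerate}[(i)]
\item $E=Y$, or $E=\ell^p((Y_k)_{k\in\NN})$ with $1\le p<\infty$;
\item $E=\ell^\infty(Y)$;
\item $E=\ell^\infty((Y_k)_{k\in\NN})$, where $(Y_k)$ is uniformly asymptotically curved.
\end{enumerate}
If $T\in\cB(E)$ has $\delta$-large diagonal, where $\delta>0$, then the identity factors through $T$ with constant~$(1/\delta)^+$.
\end{thm}

Both are proved in Section~\ref{sec:proofs}. The operators $\frac12I_E$ and $\delta I_E$ show that the constants are optimal. The hypothesis on $(r_n)$ is the same as in~\cite{LS}. It excludes only the case in which the signs $\theta_I$ are equal and $\|\cdot\|_X$ is equivalent to the supremum norm (see \cite[Section~3]{LS}).

For $\ell^\infty(Y)$, the paper~\cite{LS} assumes in addition that $Y$ is asymptotically curved, which fails for $L^1$ and $H^1$. Some spaces without this property were already covered by other methods. P.~F.~X.~M\"uller~\cite{Mu} proved that $\ell^\infty(L^1)$ is primary. A.~Acuaviva~\cite{Ac} transfers the uniform dichotomy from a Banach space $Z$ to $\ell^\infty(Z)$ when $Z$ has finite cotype or is isomorphic to $\ell^q(Z)$ for some $q<\infty$.

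The scalars to which an operator will be reduced are described next.

\begin{dfn}\label{dfn:trace}
Let $T\in\cB(Y)$ have diagonal entries $(d_K)$. For a finite partition $\cP\subset\cD$ of $[0,1)$, put
\[
  g_\cP=\sum_{K\in\cP}d_K\chi_K .
\]
A number $c$ is an \emph{asymptotic trace} of $T$ if $\int g_{\cP_n}\to c$ for some such partitions $\cP_n$ whose meshes tend to~$0$. We denote the set of asymptotic traces by $\Tr(T)$.
\end{dfn}

Since $|g_\cP|\le\|T\|$, this is a nonempty subset of $[-\|T\|,\|T\|]$. Clearly $\Tr(I_Y-T)=1-\Tr(T)$.

\begin{thm}\label{thm:C}
Let $T\in\cB(Y)$ and $c\in\Tr(T)$. Assume that $(r_n)$ is weakly null in $Y$ or that $T$ is a Haar multiplier. For every $\eta>0$ there are contractions $A,B\in\cB(Y)$ with
\[
  AB=I_Y\qquad\text{and}\qquad\|ATB-cI_Y\|\le\eta .
\]
Hence the identity factors through $T$ with constant $(1/|c|)^+$ if $c\ne0$, and through $I_Y-T$ with constant $(1/|1-c|)^+$ if $c\ne1$.
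\end{thm}

The proof is in Section~\ref{sec:reduction}. For a Haar multiplier we have $\int g_{\cD_n}=\langle r_n,Tr_n\rangle$, so Theorem~\ref{thm:C} contains the remaining main result of~\cite{LS}, Theorem~3.6.

\section{Signed blocks and faithful Haar systems}\label{sec:blocks}

This section collects elementary properties of the norm. They are essentially known, and the arguments are condensed from those in~\cite{LMMS3,LS}.

\begin{lem}\label{lem:X}
Let $f,g\in H$, and let $\cF$ be generated by a finite partition of $[0,1)$ into dyadic sets. Then $\|\EE^\cF f\|_X\le\|f\|_X$, and $|f|\le|g|$ implies $\|f\|_X\le\|g\|_X$. In particular, $\|f\|_1\le\|f\|_X\le\|f\|_\infty$.
\end{lem}

\begin{proof}
Choose $n$ such that $f$, $g$ and the atoms of $\cF$ are $\cD_n$-measurable. The function $\EE^\cF f$ is the average of the rearrangements of $f$ by those permutations of $\cD_n$ which preserve each atom. If $|f|\le|g|$, then $f$ is a convex combination of the functions obtained from $g$ by changing signs on intervals of $\cD_n$.
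\end{proof}

\begin{rem}\label{rem:tie}
Let $\cB_i\subset\cD$ be mutually disjoint families, each consisting of pairwise disjoint intervals. For each $i$, replace all the signs $\theta_K$, $K\in\cB_i$, by one of them. This does not change $Nx$, because a point lies in at most one interval from each family. We call this \emph{tying the signs} on the families $\cB_i$.
\end{rem}

For $J\in\cD$, let $Q_J$ be the projection which fixes $h_I$ if $I\subset J$ and annihilates the other Haar functions.

\begin{lem}\label{lem:norms}
On $Y$ we have $\|\EE_n\|\le1$ and $\|Q_J\|\le2$. A signed block $b$ with support $\Gamma$ satisfies
\[
  \|b\|_Y=\|\chi_\Gamma\|_X\le1\qquad\text{and}\qquad
  \|b\|_{Y^*}\le\frac{|\Gamma|}{\|\chi_\Gamma\|_X}\le1 .
\]
\end{lem}

\begin{proof}
Let $x\in H_0$ and $J\in\cD_n$, so that $Q_Jx=\chi_J\cdot(x-\EE_nx)$. Both $\EE_n$ and $Q_J$ commute with $x\mapsto x^\theta$. Therefore $N\EE_nx\le\EE_nNx$ and $NQ_Jx\le Nx+\EE_nNx$, and Lemma~\ref{lem:X} gives the first two bounds.

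Clearly $Nb=\chi_\Gamma$. Tying the signs on the intervals of $b$, we get
\[
  |\langle b,x\rangle|=\ave_\theta|\langle b,x^\theta\rangle|\le\int_\Gamma Nx
  \le\frac{|\Gamma|}{\|\chi_\Gamma\|_X}\|Nx\|_X .
\]
The last step is Lemma~\ref{lem:X}, with $\cF$ generated by $\Gamma$.
\end{proof}

By density, $\EE_nx\to x$ for every $x\in Y$. Hence the Haar coefficients $a_I=\langle h_I,x\rangle/|I|$ satisfy
\begin{equation}\label{eq:coeff}
  \sup_I|a_I||I|\le\|x\|_Y\le\sum_I|a_I| .
\end{equation}

\begin{lem}\label{lem:null}
Let $(b_n)$ be signed blocks whose meshes tend to $0$. Then $\langle b_n,y\rangle\to0$ for all $y\in Y$ and for all $y\in L^2$. If $(r_n)$ is weakly null in $Y$, then so is $(b_n)$.
\end{lem}

\begin{proof}
For $y\in H$ we have $\langle b_n,y\rangle=0$ eventually. As $(b_n)$ is bounded in $Y^*$ and in $L^2$, the first assertion follows by density.

Every signed block is the average of two signed blocks with the same mesh and with support $[0,1)$. For the second assertion we may thus assume $|b_n|=1$. Every subsequence has a further subsequence, again called $(b_n)$, in which each block is constant on the intervals of all later blocks. This sequence has the same joint distribution as $(r_n)$. Tying the signs on the intervals of each $b_n$, and separately on those of each $r_n$, shows that $N(\sum a_nb_n)$ and $N(\sum a_nr_n)$ have the same distribution. So the subsequence is isometrically equivalent to $(r_n)$, and hence weakly null.
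\end{proof}

A \emph{faithful Haar system} is a family $(b_I)_{I\in\cD}$ of signed blocks whose supports $\Gamma_I$ satisfy
\begin{equation}\label{eq:faithful}
  \Gamma_{[0,1)}=[0,1)\qquad\text{and}\qquad\Gamma_{I^\pm}=\{b_I=\pm1\}.
\end{equation}
Such systems can be chosen recursively, with all meshes below any given bound. We have $|\Gamma_I|=|I|$, and $(b_I)$ has the same joint distribution as $(h_I)$. The families $\cB_I$ of intervals used by the blocks $b_I$ are mutually disjoint, since $b_J$ is constant on $\Gamma_I$ whenever $J\ne I$ and $|J|\ge|I|$.

\begin{lem}\label{lem:AB}
For a faithful Haar system $(b_I)$, the formulas
\[
  Bh_I=b_I\qquad\text{and}\qquad Ax=\sum_I\frac{\langle b_I,x\rangle}{|I|}h_I\quad(x\in H_0)
\]
define contractions on $Y$ with $AB=I_Y$.
\end{lem}

\begin{proof}
Orthogonality gives $AB=I_Y$ on $H_0$. Let $x\in H_0$ and tie the signs on the families $\cB_I$. Then $NBx$ is seen to have the same distribution as $Nx$, so $B$ is isometric.

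Let $\cF$ be generated by the sets $\Gamma_I$, $I\in\cD_n$. The constant $1$ and the blocks $b_I$ with $|I|>2^{-n}$ form an orthogonal basis of the $\cF$-measurable functions. For large $n$ and tied signs, we therefore have $(BAx)^\theta=BA(x^\theta)=\EE^\cF(x^\theta)$. This gives $NBAx\le\EE^\cF Nx$, and so $\|Ax\|_Y=\|BAx\|_Y\le\|x\|_Y$.
\end{proof}

\section{Asymptotic traces}\label{sec:traces}

We first show that an asymptotic trace has a density which signed blocks can detect on every dyadic set.

\begin{lem}\label{lem:density}
Let $T\in\cB(Y)$ and $c\in\Tr(T)$. There is $g\in L^2$ with $\int g=c$ and the following property. For every dyadic set $\Gamma$ there are signed blocks $b_n$ with support $\Gamma$ and meshes tending to $0$ such that
\[
  \langle b_n,Tb_n\rangle\to\int_\Gamma g .
\]
\end{lem}

\begin{proof}
Take partitions $\cP_n$ as in Definition~\ref{dfn:trace}. After passing to a subsequence, the bounded sequence $(g_{\cP_n})$ converges weakly in $L^2$ to some $g$, and $\int g=c$.

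For large $n$, the set $\Gamma$ is the union of a family $\cB_n\subset\cP_n$. Let $K,L$ range over $\cB_n$, put $a_{KL}=\langle h_K,Th_L\rangle$, and let $b=\sum_K\varepsilon_Kh_K$ with independent symmetric signs. The random variable $\langle b,Tb\rangle$ has mean
\[
  \sum_Ka_{KK}=\int_\Gamma g_{\cP_n}\to\int_\Gamma g
\]
and variance $\frac12\sum_{K\ne L}(a_{KL}+a_{LK})^2\le2v_n$, where $v_n=\sum_{K,L}a_{KL}^2$. It suffices to show that $v_n\to0$.

For each $b$ there is a signed block $b'$ with $\sum_L|\langle b,Th_L\rangle|=\langle b,Tb'\rangle\le\|T\|$. In the same way, $\sum_K|\langle h_K,Tb\rangle|\le\|T\|$. Lemma~\ref{lem:norms} now yields the two estimates
\begin{align*}
  v_n&=\ave_\varepsilon\sum_L\langle b,Th_L\rangle^2\le\|T\|^2\max_L\|\chi_L\|_X,\\
  v_n&=\ave_\varepsilon\sum_K\langle h_K,Tb\rangle^2\le\|T\|^2\max_K\frac{|K|}{\|\chi_K\|_X}.
\end{align*}
The number $\|\chi_K\|_X$ is a non-decreasing function of $|K|$. If it tends to $0$ with $|K|$, the first estimate gives $v_n\to0$. Otherwise the second one does.
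\end{proof}

An operator with large diagonal may have asymptotic trace $0$. The next lemma removes this cancellation. It is needed only for Theorem~\ref{thm:B}.

\begin{lem}\label{lem:sign}
Let $T\in\cB(Y)$ have $\delta$-large diagonal, and let $0<\gamma<\delta$. There are $m\ge0$ and $U\in\cB(Y)$ such that $\|Ux\|_Y=\|x-\EE_mx\|_Y$ for all $x\in Y$, and $TU$ has an asymptotic trace $c\ge\gamma$.
\end{lem}

\begin{proof}
Let $W_n$ be the union of all $K\in\cD$ with $|K|\le2^{-n}$ and $d_K>0$. These sets decrease to a set $W$. The maximal intervals in the union defining $W_n$ are disjoint and cover $W_n$. Choose finitely many of them which cover $W_n$ up to measure $1/n$, and complete them to a finite partition $\cP_n\subset\cD$ of $[0,1)$ with mesh at most $2^{-n}$.

The set $\{g_{\cP_n}>0\}$ is contained in $W_n$ and fills it up to measure $1/n$. Hence the functions $s_n=\sign g_{\cP_n}$ converge in $L^1$ to $2\chi_W-1$. Fix one of them, $s$, such that $\|T\|\|s-s_n\|_1\le\delta-\gamma$ for all large $n$. For these $n$,
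\begin{equation}\label{eq:sign}
  \int s\,g_{\cP_n}\ge\int|g_{\cP_n}|-\|T\|\|s-s_n\|_1\ge\gamma .
\end{equation}

Choose $m$ such that $s$ is $\cD_m$-measurable, and put $Ux=s\cdot(x-\EE_mx)$ for $x\in H_0$. This map sends every Haar function to a multiple of itself, so it commutes with $x\mapsto x^\theta$. As $|s|=1$, we get $NUx=N(x-\EE_mx)$, and $U$ extends to $Y$ with the required norm identity. For $|K|\le2^{-m}$, the diagonal entry of $TU$ at $K$ is $d_K$ times the value of $s$ on $K$. Thus any cluster point of the left-hand side of~\eqref{eq:sign} belongs to $\Tr(TU)$.
\end{proof}

\section{Reduction to scalar operators}\label{sec:reduction}

The following construction is the core of the proof. On a first reading, one may take $\KK=\{1\}$ and ignore the index $k$.

\begin{pro}\label{pro:reduction}
Let $E=\ell^p((Y_k)_{k\in\KK})$, $1\le p\le\infty$, and $T\in\cB(E)$. Assume that $(r_n)$ is weakly null in every $Y_k$, or that $\KK=\{1\}$ and $T$ is a Haar multiplier. Let $c_k\in\Tr(T_k)$, and define $C\in\cB(E)$ by $C(x_k)=(c_kx_k)$. For every $\eta>0$ and every tail $E(\mm)$ there are contractions $A,B\in\cB(E)$ with $AB=I_E$, $B(E)\subset E(\mm)$ and
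\[
  \|(ATB-C)|_{E_0}\|\le\eta .
\]
\end{pro}

\begin{proof}
Let $g_k$ be the function given by Lemma~\ref{lem:density} for $T_k$ and $c_k$. For $\alpha=(k,I)\in\KK\times\cD$, write $|\alpha|=|I|$ and $\alpha^\pm=(k,I^\pm)$. Let $h_\alpha$ be the copy of $h_I$ in $Y_k$, and let $Q_\alpha$ be the projection onto $Y_k$ followed by $Q_I$. A signed block in $Y_k$ is regarded both as a vector in $E$ and as a functional acting on the $k$th coordinate.

Arrange the indices in a sequence in which $\alpha$ always precedes $\alpha^\pm$. Choose $\eta_\alpha>0$ such that $\rho=\sum_\alpha\eta_\alpha$ satisfies $\rho^2+4\rho\le\eta$.

\smallskip\noindent\textit{Step 1: Choice of the blocks.}
We construct a faithful Haar system $(b_{(k,I)})_{I\in\cD}$ in each $Y_k$. When we reach $\alpha=(k,I)$, the support $\Gamma_\alpha$ is already prescribed by~\eqref{eq:faithful}. We choose a signed block $b_\alpha\in Y_k$ with this support and with mesh at most $2^{-m_k}$ such that
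\begin{align}
  \Bigl|\langle b_\alpha,Tb_\alpha\rangle-\int_{\Gamma_\alpha}g_k\Bigr|
    &\le\eta_\alpha^2|\alpha|^2,\label{eq:diag}\\
  |\langle b_\alpha,Tb_\beta\rangle|+|\langle b_\beta,Tb_\alpha\rangle|
    &\le\eta_\alpha\eta_\beta|\alpha||\beta|\quad\text{for all earlier }\beta,\label{eq:off}\\
  |\langle b_\alpha,g_k\rangle|&\le\eta_\alpha|\alpha|.\label{eq:osc}
\end{align}
Any sufficiently late term of the sequence from Lemma~\ref{lem:density} will do. Indeed, that lemma gives~\eqref{eq:diag}, and the finitely many left-hand sides in~\eqref{eq:off} and~\eqref{eq:osc} tend to $0$ by Lemma~\ref{lem:null}. Weak nullity is used only for $\langle b_\beta,Tb_\alpha\rangle$. If $T$ is a Haar multiplier, this term vanishes once the mesh of $b_\alpha$ is small.

Let $A$ and $B$ act in each coordinate by the operators of Lemma~\ref{lem:AB}. They are contractions with $AB=I_E$ and $B(E)\subset E(\mm)$. By density, it remains to estimate $(ATB-C)x$ for a finite sum $x=\sum_\beta a_\beta h_\beta$.

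\smallskip\noindent\textit{Step 2: The error estimate.}
For $\alpha=(k,I)$, let $\mu_\alpha=|\alpha|^{-1}\int_{\Gamma_\alpha}g_k$, and define $D$ on finite sums by $Dh_\alpha=\mu_\alpha h_\alpha$. Since $\langle h_\alpha,ATBh_\beta\rangle=\langle b_\alpha,Tb_\beta\rangle$, conditions~\eqref{eq:diag} and~\eqref{eq:off} give
\[
  |\langle h_\alpha,(ATB-D)h_\beta\rangle|\le\eta_\alpha\eta_\beta|\alpha||\beta|
  \qquad\text{for all }\alpha,\beta .
\]
The inequalities~\eqref{eq:coeff} hold in $E$ as well, so
\[
  \|(ATB-D)x\|\le\sum_{\alpha,\beta}\eta_\alpha\eta_\beta|a_\beta||\beta|\le\rho^2\|x\| .
\]

Next, $\chi_{\Gamma_{\alpha^\pm}}=\frac12(\chi_{\Gamma_\alpha}\pm b_\alpha)$. With $t_\alpha=\langle b_\alpha,g_k\rangle/|\alpha|$, we thus have
\[
  \mu_{(k,[0,1))}=c_k\qquad\text{and}\qquad\mu_{\alpha^\pm}=\mu_\alpha\pm t_\alpha .
\]
Telescoping along the ancestors of each $\beta$, as in \cite[Lemma~4.5]{LS}, we obtain the finite sum
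\[
  (D-C)x=\sum_\alpha t_\alpha\,(Q_{\alpha^+}-Q_{\alpha^-})x .
\]
Here $|t_\alpha|\le\eta_\alpha$ by~\eqref{eq:osc}, and $\|Q_{\alpha^\pm}\|\le2$. Hence $\|(D-C)x\|\le4\rho\|x\|$, and altogether $\|(ATB-C)x\|\le\eta\|x\|$.
\end{proof}

To remove the error we use the Neumann series in the following form. If $C$ is invertible, then
\begin{equation}\label{eq:neumann}
  \|C^{-1}\|\le\frac1\gamma,\quad\|R-C\|\le\eta<\gamma
  \quad\Longrightarrow\quad R\text{ is invertible and }\|R^{-1}\|\le\frac1{\gamma-\eta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Proposition~\ref{pro:reduction} with $\KK=\{1\}$. If $\eta<|c|$, then~\eqref{eq:neumann} applies to $R=ATB$ with $\gamma=|c|$, and $I_Y=(R^{-1}A)TB$. Now let $\eta\to0$. The same argument applies to $I_Y-T$ and $1-c$.
\end{proof}

\section{Operators on \texorpdfstring{$\ell^\infty$}{l-infinity}-sums}\label{sec:infty}

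For $p=\infty$, Proposition~\ref{pro:reduction} controls the error only on $E_0$. We now extend the estimate to a subspace containing a copy of $E$. Part~(i) below uses R.~Whitley's argument with almost disjoint sets~\cite{Wh}. The use of curvature in part~(ii) comes from~\cite{LMMS2}.

For $M\subset\NN$, let $P_M$ be the projection onto the coordinates in $M$, and put $P_n=P_{\{1,\dots,n\}}$.

\begin{lem}\label{lem:infty}
Let $E=\ell^\infty((Y_k)_{k\in\NN})$, and let $S\in\cB(E)$ satisfy $\|S|_{E_0}\|\le\eta$.
\begin{enumerate}[(i)]
\item There is an infinite set $M\subset\NN$ with $\|S|_{P_M(E)}\|\le\eta$.
\item If $(Y_k)$ is uniformly asymptotically curved, there is a tail with $\|S|_{E(\mm)}\|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
As each $Y_k$ is separable, there are $\phi_1,\phi_2,\ldots\in E^*$ with $\|z\|=\sup_i|\phi_i(z)|$ for all $z\in E$. Put $f_i=\phi_i\circ S$. We have $|f_i(P_nz)|\le\eta\|z\|$, so $\|Sz\|\le\eta\|z\|$ holds whenever
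\begin{equation}\label{eq:normal}
  \lim_{n\to\infty}f_i(z-P_nz)=0\qquad\text{for all }i .
\end{equation}

(i) Put $\nu_i(M)=\lim_n\|f_i\circ P_{M\setminus\{1,\dots,n\}}\|$. Take an uncountable family of infinite subsets of $\NN$ with pairwise finite intersections. Distinct members $M_1,\dots,M_l$ become disjoint after removal of a finite set. Since $E$ carries the supremum norm, this gives $\sum_{j\le l}\nu_i(M_j)\le\|f_i\|$. Hence each $\nu_i$ vanishes on all but countably many members, and some member $M$ has $\nu_i(M)=0$ for all $i$. Then~\eqref{eq:normal} holds on $P_M(E)$.

(ii) We claim that $\inf_\mm\|f|_{E(\mm)}\|=0$ for every $f\in E^*$. If not, there is $\rho>0$ such that every tail contains a vector $z$ with $\|z\|<1$ and $f(z)>\rho$. By a small perturbation within the tail, we may assume that each coordinate of $z$ is a nonzero element of $H_0$. We can therefore choose such vectors $z^1,z^2,\dots$ successively, so that $(z_k^j)_j$ is a block basis of the Haar system for every $k$. Then
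\[
  \rho<f\Bigl(\frac1n\sum_{j=1}^nz^j\Bigr)
  \le\|f\|\sup_k\frac1n\Bigl\|\sum_{j=1}^nz_k^j\Bigr\|_{Y_k}\to0,
\]
a contradiction.

By the claim, there are $\mm^1,\mm^2,\dots$ with $\inf_l\|f_i|_{E(\mm^l)}\|=0$ for all $i$. Put $m_k=\max_{l\le k}m_k^l$. If $z\in E(\mm)$, then $z-P_nz\in E(\mm^l)$ for $n\ge l$. Thus~\eqref{eq:normal} holds on $E(\mm)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:A} and Theorem~\ref{thm:B}}\label{sec:proofs}

Both theorems are derived from one statement about operators with large asymptotic traces.

\begin{pro}\label{pro:factor}
Let $E$ be as in Theorem~\ref{thm:B}, let $T\in\cB(E)$, and let $0<\eta<\gamma$. Assume that every $T_k$ has an asymptotic trace $c_k\ge\gamma$. For every tail $E(\mm)$ there are $A,B\in\cB(E)$ with
\[
  ATB=I_E,\qquad\|A\|\le\frac1{\gamma-\eta},\qquad\|B\|\le1,\qquad B(E)\subset E(\mm).
\]
\end{pro}

\begin{proof}
Proposition~\ref{pro:reduction} gives contractions $A_0,B_0$ such that $B_0(E)\subset E(\mm)$ and $S=A_0TB_0-C$ has norm at most $\eta$ on $E_0$. In the three cases of Theorem~\ref{thm:B}, we choose contractions $A_1,B_1$ with $\|SB_1\|\le\eta$ as follows.
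\begin{enumerate}[(i)]
\item Take $A_1=B_1=I_E$.
\item Take $M=\{k_1<k_2<\cdots\}$ from Lemma~\ref{lem:infty}~(i). Let $B_1$ move the $j$th coordinate to position $k_j$, with zeros elsewhere, and let $A_1x=(x_{k_j})_j$.
\item Take a tail $E(\mm')$ from Lemma~\ref{lem:infty}~(ii). In each $Y_k$, choose any faithful Haar system with meshes at most $2^{-m_k'}$. Let $A_1,B_1$ act coordinatewise by the operators of Lemma~\ref{lem:AB}.
\end{enumerate}
In every case, $C_1=A_1CB_1$ multiplies each coordinate by one of the numbers $c_k$, so $\|C_1^{-1}\|\le1/\gamma$. The operator $R=A_1A_0TB_0B_1$ satisfies $\|R-C_1\|=\|A_1SB_1\|\le\eta$. By~\eqref{eq:neumann}, we can take $A=R^{-1}A_1A_0$ and $B=B_0B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Pick $c_k\in\Tr(T_k)$ for each $k\in\KK$. After replacing $T$ by $I_E-T$ and $c_k$ by $1-c_k$ if necessary, the set $M=\{k:c_k\ge\frac12\}$ has the same cardinality as $\KK$. Then $P_M(E)$ is isometric to $E$. Proposition~\ref{pro:factor}, applied to $P_MT|_{P_M(E)}$ with $\gamma=\frac12$, shows that $I_E$ factors through $T$ with constant~$2^+$.

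The two consequences are standard (for the first, see~\cite{DJ}). The set $\cM_E$ is stable under multiplication by operators on either side, contains every proper ideal, and does not contain $I_E$. If $A(S+T)B=I_E$, then $I_E$ factors through $ASB$ or through $I_E-ASB=ATB$, hence through $S$ or $T$. So $\cM_E$ is also stable under addition, and it is the unique maximal ideal.

Finally, let $E=\ell^p(Y)$ and let $P$ be a projection on $E$. After replacing $P$ by $I_E-P$ if necessary, we have $APB=I_E$ for some $A,B$. Then $PBA$ projects $P(E)$ onto $PB(E)$, which is isomorphic to $E$. Pe{\l}czy\'nski's decomposition theorem (\cite{Pel}; see \cite[II.B.24]{Wo}) states that Banach spaces $E$ and $F$ are isomorphic if each is isomorphic to a complemented subspace of the other and $E$ is isomorphic to $\ell^p(E)$ for some $1\le p\le\infty$. Thus $P(E)$ is isomorphic to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
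Let $0<\eta<\gamma<\delta$. Apply Lemma~\ref{lem:sign} to each $T_k$ to obtain $m_k$ and $U_k$. The operator $U(x_k)=(U_kx_k)$ has norm at most $2$ and is isometric on $E(\mm)$. Since $(TU)_k=T_kU_k$, Proposition~\ref{pro:factor} applies to $TU$ and this tail. It gives
\[
  AT(UB)=I_E\qquad\text{and}\qquad\|A\|\|UB\|\le\frac1{\gamma-\eta}.
\]
Let $\gamma\to\delta$ and $\eta\to0$.
\end{proof}

\begin{rem}
As in~\cite{LS}, the theorems are stated for functions of mean zero. Let $\widetilde Y$ be the space obtained by including the constant function, with its own sign, in Definition~\ref{dfn:space}. The map $\Phi x(t)=r_0(t)\,x(2t\bmod1)$ embeds $\widetilde Y$ isometrically in $Y$, since $N\Phi x(t)=Nx(2t\bmod1)$. Its range is that of the contractive projection $y\mapsto\frac12(y-y\circ\tau)$, where $\tau$ is translation by $\frac12$ modulo~$1$. So $\Phi$ has a contractive left inverse $\Psi$.

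For $T\in\cB(\widetilde Y)$, put $T'=(I_{\widetilde Y}-\EE_0)T|_Y$. This operation preserves the entries $d_K$ and sends $I_{\widetilde Y}-T$ to $I_Y-T'$. If $AT'B=I_Y$, then $\Psi A(I_{\widetilde Y}-\EE_0)TB\Phi=I_{\widetilde Y}$. The same argument works coordinatewise in direct sums. Hence Theorems~\ref{thm:A} and~\ref{thm:B} also hold for the spaces with constant functions, with factorization constants at most twice as large.
\end{rem}

\end{document}
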